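\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{On the four-point numbers of cyclotomic schemes of prime degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cyclotomic scheme of prime degree and rank at least~$4$ is shown to be determined up to isomorphism by the numbers of its $4$-point configurations, and even by its intersection numbers together with one more integer. It follows that a vertex-transitive graph of prime order with $d+1\ge 4$ distinct eigenvalues is determined by the numbers of its induced subgraphs on at most $6d-8$ vertices, however large the order is. In rank~$3$ one additional integer suffices as well: a single $p$-rank separates the Paley graph or tournament of prime order~$p$ from all others with the same parameters.
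\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, $\F=\F_p$, and $p-1=dk$ with $d\ge 2$. Denote by $C$ the subgroup of order~$d$ in~$\F^\times$. The \emph{cyclotomic scheme} of degree~$p$ and rank $d+1$ is formed by the diagonal of $\F\times\F$ and the relations
$$
s_c=\{(\alpha,\beta)\in\F\times\F:\ (\beta-\alpha)^k=c\},\qquad c\in C,
$$
each of valency~$k$. Thus a pair of distinct points is colored by the $d$th power residue class of their difference. Apart from the trivial one, these are all the schurian association schemes of prime degree~\cite[Theorem~4.5.1]{CP}. For $d=2$, the relation $s_1$ is the Paley graph or tournament.\medskip

We ask how much numerical information is needed to recognize such a scheme. Its intersection numbers suffice when the valency is small. This was shown by Muzychuk and Ponomarenko~\cite{MP}, and the inequality $p>3k(k-1)^2$ is enough by~\cite[Theorem~5.1]{P}. In general they do not suffice: there are $41$ strongly regular graphs with the parameters of the Paley graph on $29$ vertices~\cite{BVM}. Evdokimov and Ponomarenko~\cite{EP} proved that the $3$-dimensional intersection numbers determine any cyclotomic scheme. Ponomarenko~\cite{P} replaced $3$ by~$2$, with finitely many possible exceptions, none of which is of prime degree. For the ternary version of the subject, see~\cite{CRP}.\medskip

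The $2$-dimensional intersection numbers are the output of a refinement process, and in the prime case this process ends by individualizing the points. Their number grows with~$p$ even when $d$ is fixed. Our main result shows that no refinement is needed. It is enough to count, for each coloring of the pairs of four points, the quadruples colored in this way. We call these counts the \emph{$4$-point numbers}; the exact definitions are in Section~\ref{s:prelim}.

\begin{theorem}\label{t:main}
Let $d\ge 3$. Any coloring with the same $4$-point numbers as the cyclotomic scheme of prime degree~$p$ and rank $d+1$ is isomorphic to that scheme.
\end{theorem}

No regularity or symmetry of the coloring is assumed, and there are no exceptional primes. In particular, the $3$-dimensional Weisfeiler--Leman algorithm identifies the scheme after its first round. For fixed~$d$, the theorem involves a list of integers whose length does not depend on~$p$. By the Weil bound, these integers are asymptotically the same as for a random coloring (cf.~\cite{CGW}), so the field is encoded in their lower order terms.\medskip

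Given the intersection numbers, just one more integer is required, and the cyclotomic scheme is the unique solution of an extremal problem. The function~$\kappa$ in the next theorem is an integral linear combination of the $4$-point numbers, defined by formula~\eqref{e:kappa}.

\begin{theorem}\label{t:kappa}
Let $d\ge 3$, let $\varphi$ be an algebraic isomorphism from the cyclotomic scheme of prime degree~$p$ and rank $d+1$ to another scheme, and let $A_\varphi$ be the coloring of the latter defined by~$\varphi$. Then
$$
\kappa(A_\varphi)\le (d-1)(d-2)\,p^2(p^2-1),
$$
and the equality holds if and only if $\varphi$ is induced by an isomorphism.
\end{theorem}

Theorem~\ref{t:main} has the following consequence for graphs, which may be directed.

\begin{theorem}\label{t:graph}
A vertex-transitive graph of prime order with exactly $d+1\ge 4$ distinct eigenvalues is determined up to isomorphism, among all graphs, by the numbers of its induced subgraphs of each isomorphism type on at most $6d-8$ vertices.
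\end{theorem}

This covers the generalized Paley graphs of prime order and index $d\ge 3$. For example, for every prime $p\equiv 1\pmod 3$, the graph of cubic residues modulo~$p$ is determined by its subgraphs on at most ten vertices.\medskip

Let now $d=2$. The graphs with the parameters of the Paley graph or tournament are the conference graphs and the doubly regular tournaments. For such a graph~$X$, put $A(\alpha,\beta)=1$ on the arcs, $A(\alpha,\alpha)=0$, and $A(\alpha,\beta)=-1$ otherwise. When the order is a prime~$p$, the $p$-rank of~$A$ does not depend on~$X$, cf.~\cite{BE}. Consider instead the matrix $D(X)$ whose rows and columns are indexed by the pairs of vertices and by the vertices, respectively, with entries
$$
D(X)_{\{\alpha,\beta\},\,\omega}=\bigl(A(\alpha,\omega)-A(\beta,\omega)\bigr)^2 .
$$

\begin{theorem}\label{t:paley}
Let $X$ be a conference graph or a doubly regular tournament of prime order~$p$. The rank of $D(X)$ over~$\F_p$ equals $p-2$ if $X$ is isomorphic to the Paley graph or tournament, and equals $p-1$ otherwise.
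\end{theorem}

Together, Theorems~\ref{t:kappa} and~\ref{t:paley} show that every cyclotomic scheme of prime degree is determined by its intersection numbers and one further integer.\medskip

The proofs (Section~\ref{s:proofs}) have three ingredients. In Section~\ref{s:star} we show that the $4$-point numbers force a classical identity for Jacobi sums, which has the shape of the star-triangle relation of statistical mechanics~\cite{B}. Identities are transferred by means of sums of squares, as is usual for subgraph counts~\cite{L}. In Section~\ref{s:mod} the identity is reduced modulo~$p$. This produces a code whose powers with respect to the coordinatewise product have the least possible dimensions. For the cyclotomic scheme itself, the modular structure was studied by Hanaki~\cite{H}, see also~\cite{HU}. In Section~\ref{s:field} the field is recovered from the code. The models for this step are Castelnuovo's lemma~\cite[Section~4.3]{GH} and its version for codes due to Mirandola and Z\'emor~\cite{MZ}. Both assume that the points are in general position, which is not known to us in advance. We replace this assumption by a connectivity property (Lemma~\ref{l:conn}) and the Kneser theorem from~\cite{MZ}.\medskip

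The primality of the degree is used in Lemmas~\ref{l:rank} and~\ref{l:conn}, and we prove nothing about the other finite fields. We also do not know whether the intersection numbers alone suffice for $d\ge 3$, or whether Theorem~\ref{t:graph} has an analog for $d=2$.\medskip

{\bf Notation.}

Throughout the paper, $p$, $d$, $k$, $\F$, and $C$ are as above, and $\varepsilon=(-1)^k\in C$.

The identity and the all-one matrices are denoted by $I$ and $E$, and the conjugate transpose of a matrix $W$ by~$W^*$.

The indicator function of a set $\Delta$ is denoted by $1_\Delta$, and $1_\alpha=1_{\{\alpha\}}$.

\section{Colorings and codes}\label{s:prelim}

For the basic facts on association schemes, we refer to~\cite{CP}.

\subsection{Colorings.}
A \emph{coloring} of a finite set $\Omega$ is an $\Omega\times\Omega$ matrix $A$ over $\F$ with zero diagonal and all other entries in~$C$. The cyclotomic scheme is identified with the coloring
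$$
A_0(\alpha,\beta)=(\beta-\alpha)^k,\qquad \alpha,\beta\in\F .
$$
An \emph{isomorphism} from $A$ to $A_0$ is a bijection $t:\Omega\to\F$ with $A(\alpha,\beta)=(t(\beta)-t(\alpha))^k$ for all $\alpha,\beta$.

The \emph{$4$-point numbers} of $A$ are the numbers
$$
|\{(\alpha_1,\ldots,\alpha_4)\in\Omega^4:\ A(\alpha_i,\alpha_j)=T_{ij}\ \text{ for all } i,j\}|,
$$
where $T$ runs over the $4\times 4$ matrices over $C\cup\{0\}$. Since the points need not be distinct, these numbers determine the similar numbers for triples, pairs, and single points, and in particular~$|\Omega|$.

An \emph{algebraic isomorphism} between two schemes is a bijection of their basis relations that preserves the intersection numbers. It also preserves the degree, the valencies, and the transposition. Given an algebraic isomorphism $\varphi$ from the cyclotomic scheme, denote by $A_\varphi$ the coloring equal to $c$ on $\varphi(s_c)$, $c\in C$. Then $\varphi$ is induced by an isomorphism if and only if $A_\varphi$ is isomorphic to~$A_0$.

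\subsection{Codes.}
Let $\Pi$ be a finite set. The space $\F^\Pi$ is equipped with the pointwise product and the standard inner product. A \emph{code} is a subspace of~$\F^\Pi$. For codes $N$ and~$V$, the span of all products of a vector in $N$ and a vector in $V$ is denoted by~$NV$. The support $\supp V$ is the union of the supports of the vectors in~$V$; it is \emph{full} if it equals~$\Pi$. For $\Delta\subseteq\Pi$, we write $V|_\Delta$ for the restriction of $V$ to~$\Delta$, and put
$$
V(\Delta)=\{v\in V:\ \supp v\subseteq\Delta\}.
$$
By linear algebra,
\begin{equation}\label{e:dims}
\dim V(\Pi\setminus\Delta)=\dim V-\dim V|_\Delta,\qquad
\dim V(\Delta)=|\Delta|-\dim V^\perp|_\Delta .
\end{equation}

The Kneser theorem for codes \cite[Theorem~3.3]{MZ} states that any nonzero codes $N$ and $V$ satisfy
$$
\dim NV\ge\dim N+\dim V-\dim\{f:\ fNV\subseteq NV\}.
$$
We need it in the following form.

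\begin{lemma}\label{l:kneser}
Let $N\ne 0$, and let $V$ have full support. Then $\supp N$ has a partition into nonempty sets $\Delta_1,\ldots,\Delta_s$ such that $1_{\Delta_i}NV\subseteq NV$ for all~$i$, and
$$
\dim NV\ge\sum_{i=1}^s\bigl(\dim N|_{\Delta_i}+\dim V|_{\Delta_i}-1\bigr).
$$
\end{lemma}

\begin{proof}
Restrict all the vectors to $\supp N=\supp NV$. The functions $f$ with $fNV\subseteq NV$ form an algebra containing~$1$. Hence it is spanned by the indicator functions of the classes $\Delta_i$ of a partition \cite[Lemma~2.7]{MZ}. The code $NV$ is the direct sum of the codes $N|_{\Delta_i}V|_{\Delta_i}$, and each of them is preserved by the constant functions on~$\Delta_i$ only. It remains to apply the Kneser theorem to each summand.
\end{proof}

\section{The star-triangle relation}\label{s:star}

Let $A$ be a coloring of a set $\Omega$ of cardinality~$p$. We extend it to the set $\Pi=\Omega\cup\{\infty\}$ by putting
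$$
A(\alpha,\infty)=1,\qquad A(\infty,\alpha)=\varepsilon,\qquad A(\infty,\infty)=0\qquad(\alpha\in\Omega).
$$
For $A=A_0$, the set $\Pi$ is the projective line, and
\begin{equation}\label{e:det}
A_0(\alpha,\beta)=[\alpha,\beta]^k,\qquad \alpha,\beta\in\Pi,
\end{equation}
where $[\alpha,\beta]=\det(e_\alpha,e_\beta)$ with $e_\alpha=(1,\alpha)$ for $\alpha\in\F$ and $e_\infty=(0,1)$.\medskip

Fix a faithful complex character $\chi$ of the group $C$, and put $\chi(0)=0$. For every nonzero $j\in\Z/d\Z$, define a $\Pi\times\Pi$ matrix $W_j$ by
$$
W_j(\alpha,\beta)=\chi(A(\alpha,\beta))^j\quad(\alpha\ne\beta),\qquad W_j(\alpha,\alpha)=0 .
$$
Denote by $\Lambda$ the set of all triples $(i,j,l)$ of nonzero residues modulo~$d$ with $i+j+l=0$. Then $|\Lambda|=(d-1)(d-2)$. For $(i,j,l)\in\Lambda$, the \emph{star} and the \emph{triangle} on points $\alpha,\beta,\gamma\in\Pi$ are defined to be
\begin{align*}
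S_{ijl}(\alpha,\beta,\gamma)&=\sum_{\omega\in\Pi}W_i(\alpha,\omega)W_j(\beta,\omega)W_l(\gamma,\omega),\\
T_{ijl}(\alpha,\beta,\gamma)&=W_i(\beta,\gamma)W_j(\gamma,\alpha)W_l(\alpha,\beta).
\end{align*}
We also need the Jacobi sum
$$
J_{ijl}=\sum\chi(x^k)^i\,\chi(y^k)^j\,\chi(z^k)^l,
$$
taken over the points $(x:y:z)$ of the line $x+y+z=0$ in the projective plane over~$\F$ with $xyz\ne 0$. The summands are well defined, because $i+j+l=0$.\medskip

The coloring $A$ is said to be \emph{admissible} if the following conditions are satisfied:
\begin{enumerate}
\item[(A1)] $A(\beta,\alpha)=\varepsilon A(\alpha,\beta)$ for all $\alpha,\beta$,
\item[(A2)] $W_jW_j^*=pI$ for all $j\ne 0$,
\item[(A3)] $T_{ijl}(\alpha,\beta,\gamma)\,S_{ijl}(\alpha,\beta,\gamma)=J_{ijl}$ for all $(i,j,l)\in\Lambda$ and all pairwise distinct $\alpha,\beta,\gamma\in\Pi$.
\end{enumerate}
The last condition is the star-triangle relation; it is empty for $d=2$.

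\begin{lemma}\label{l:model}
The coloring $A_0$ is admissible.
\end{lemma}

\begin{proof}
Condition (A1) is obvious. For $\alpha\ne\beta$, the mapping $\omega\mapsto[\alpha,\omega]/[\beta,\omega]$ is a bijection from $\Pi\setminus\{\alpha,\beta\}$ onto~$\F^\times$, which gives (A2). Let $\alpha,\beta,\gamma$ be pairwise distinct. The elements
$$
x=[\beta,\gamma][\alpha,\omega],\qquad y=[\gamma,\alpha][\beta,\omega],\qquad z=[\alpha,\beta][\gamma,\omega]
$$
sum up to zero, and $\omega\mapsto(x:y:z)$ is a bijection from $\Pi$ onto the line $x+y+z=0$. In view of~\eqref{e:det}, this gives (A3).
\end{proof}

Now put
\begin{equation}\label{e:kappa}
\kappa(A)=\sum_{(i,j,l)\in\Lambda}\ov{J_{ijl}}\sum_{\alpha,\beta,\gamma\in\Pi}T_{ijl}(\alpha,\beta,\gamma)\,S_{ijl}(\alpha,\beta,\gamma).
\end{equation}
This is a sum over the quadruples $(\alpha,\beta,\gamma,\omega)\in\Pi^4$. The contribution of a quadruple depends only on its coloring and on the position of~$\infty$ in it. This contribution is an algebraic integer, and the Galois group of the $d$th cyclotomic field fixes it, because it just permutes the summands indexed by~$\Lambda$. Thus $\kappa$ is an integral linear combination of the $4$-point numbers.

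\begin{lemma}\label{l:kappa}
Assume that $A$ satisfies {\rm(A2)}. Then $\kappa(A)\le|\Lambda|\,p^2(p^2-1)$, and the equality holds if and only if $A$ satisfies {\rm(A3)}.
\end{lemma}

\begin{proof}
Fix $(i,j,l)\in\Lambda$ and omit it in the notation. By (A2), we have $W_m^*W_m=pI$ for all $m\ne 0$, whence
$$
\sum_{\alpha,\beta,\gamma\in\Pi}|S(\alpha,\beta,\gamma)|^2
=\sum_{\omega,\omega'\in\Pi}\ \prod_{m=i,j,l}(W_m^*W_m)(\omega,\omega')=p^3(p+1).
$$
The star equals $p$ if its three points coincide. If exactly two of them coincide, then it is an off-diagonal entry of some $W_mW_m^*$, and so equals~$0$. Therefore the sum of $|S|^2$ over the $(p+1)p(p-1)$ triples of pairwise distinct points is $p^2(p^2-1)$. On these triples $|T|=1$, and on the other ones $T=0$. In particular, taking $A=A_0$ we see that $|J|^2=p$. Summing over~$\Lambda$ and the triples of pairwise distinct points, we obtain
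$$
\sum|TS-J|^2=2|\Lambda|\,p^2(p^2-1)-2\kappa(A),
$$
which proves both statements.
\end{proof}

\begin{lemma}\label{l:transfer}
The following statements hold:
\begin{enumerate}
\item[(i)] a coloring with the same $4$-point numbers as $A_0$ is admissible,
\item[(ii)] every coloring $A_\varphi$ satisfies {\rm(A1)} and {\rm(A2)}.
\end{enumerate}
\end{lemma}

\begin{proof}
A coloring as in (i) has $p$ points, and satisfies (A1), because it has as many pairs of each type as $A_0$ has. After expanding the squares, the number
$$
\sum_{\alpha,\beta\in\Pi}\bigl|(W_jW_j^*-pI)(\alpha,\beta)\bigr|^2
$$
becomes a linear combination of the $4$-point numbers. It vanishes for $A_0$, and hence for~$A$. This proves (A2). Finally, $\kappa(A)=\kappa(A_0)$, and (A3) follows from Lemmas~\ref{l:model} and~\ref{l:kappa}.

In (ii), condition (A1) holds because $\varphi$ preserves the transposition. The entry $(W_jW_j^*)(\alpha,\beta)$ is determined by $A(\alpha,\beta)$ and the intersection numbers if $\alpha,\beta\in\Omega$, and by the valencies otherwise. So (A2) follows from Lemma~\ref{l:model}.
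\end{proof}

\section{Reduction modulo $p$}\label{s:mod}

In this section and the next one, $A$ is an admissible coloring. Denote by $a_\alpha\in\F^\Pi$ its row with index $\alpha\in\Pi$. Let $V_0$ be the code of the constant functions, and let
$$
V_j=\operatorname{span}\{a_\alpha^j:\ \alpha\in\Pi\},\quad 1\le j\le d,\qquad V=V_1 .
$$
All these codes have full support. Since $a_\alpha^d=1-1_\alpha$ and $|\Pi|=p+1$, the code $V_d$ consists of the vectors with zero sum.\medskip

By the Hensel lemma, the ring generated by the values of $\chi$ can be embedded in the ring $\Z_p$ of $p$-adic integers in such a way that $\chi(c)\equiv c\pmod p$ for all $c\in C$. Then for $1\le j\le d-1$, the rows of $W_j$ reduce modulo~$p$ to the vectors~$a_\alpha^j$.

\begin{lemma}\label{l:rank}
$\dim V_j=jk+1$ for $0\le j\le d$.
\end{lemma}

\begin{proof}
We may assume that $1\le j\le d-1$. First, let $A=A_0$. Since $jk<p$, all the binomial coefficients $\binom{jk}{m}$ are nonzero in~$\F$. Hence the $jk$th powers of the linear forms span all binary forms of degree~$jk$. Such a form is determined by its values at the vectors~$e_\omega$. By~\eqref{e:det}, this shows that $\dim V_j=jk+1$.\medskip

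In the general case, (A2) says that $W_jW_{-j}^T=pI$. So each invariant factor of $W_j$ over $\Z_p$ is $1$ or~$p$, and $p+1-\dim V_j$ equals the $p$-adic valuation of $\det W_j$. Thus it suffices to verify that this determinant is the same for all admissible colorings.

Denote by $B_i$ the $\Omega\times\Omega$ submatrix of~$W_i$. From (A1) and (A2), we get
$$
B_i^T=\chi(\varepsilon)^iB_i,\qquad B_iE=EB_i=0,\qquad B_iB_{-i}^T=pI-E .
$$
Condition (A3) with $\gamma=\infty$ yields
$$
B_iB_m^T=\chi(\varepsilon)^iJ_{iml}\,B_{i+m},\qquad (i,m,l)\in\Lambda;
$$
here the diagonal entries on the left-hand side vanish, because $B_{i+m}E=0$. Consequently, every power of $B_j$ is a linear combination of $I$, $E$, and the $B_i$, with coefficients not depending on~$A$. As the $B_i$ have zero trace, the characteristic polynomial of~$B_j$ does not depend on $A$ either. Now $W_j$ acts as $B_j$ on the complex vectors with zero sum that vanish at~$\infty$. On the complementary plane it acts by $1_\infty\mapsto 1_\Omega\mapsto\chi(\varepsilon)^jp\,1_\infty$. The claim follows.
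\end{proof}

\begin{lemma}\label{l:prod}
Let $i,j\ge 0$ and $i+j\le d$. Then
\begin{enumerate}
\item[(i)] $V_j^\perp=V_{d-j}$; in particular, $V_j$ has no vector of weight one,
\item[(ii)] $V_iV_j=V_{i+j}$,
\item[(iii)] if $f\in\F^\Pi$ and $fV_i\subseteq V_{i+j}$, then $f\in V_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), we may assume that $0<j<d$. The codes $V_j$ and $V_{d-j}$ are orthogonal by (A2), and their dimensions sum up to $dk+2=|\Pi|$ by Lemma~\ref{l:rank}. The last assertion holds because $V_{d-j}$ has full support.\medskip

To prove (ii), it suffices to verify that $VV_j=V_{j+1}$ for $1\le j\le d-1$. The inclusion $\supseteq$ is obvious, and for $j=d-1$ the reverse one follows from~(i). Let $l=d-1-j\ge 1$. Again by~(i), we have to show that
\begin{equation}\label{e:triple}
\sum_{\omega\in\Pi}a_\alpha(\omega)\,a_\beta(\omega)^j\,a_\gamma(\omega)^l=0,\qquad\alpha,\beta,\gamma\in\Pi .
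\end{equation}
If two of the points coincide, this is a special case of~(i). Otherwise, (A3) shows that \eqref{e:triple} is equivalent to the congruence $J_{1jl}\equiv 0\pmod p$. The latter does not involve~$A$, so we may assume that $A=A_0$. In this case, the left-hand side of~\eqref{e:triple} is $\sum_\omega F(e_\omega)$ for a binary form $F$ of degree $dk=p-1$. This sum is zero, because $\sum_{x\in\F}F(1,x)=-F(0,1)$.\medskip

In (iii), we have $fV_{d-j}=fV_iV_{d-i-j}\subseteq V_d$ by~(ii). Hence $f$ is orthogonal to $V_{d-j}$, and we are done by~(i).
\end{proof}

For $\Delta\subseteq\Pi$, put
\begin{equation}\label{e:lambda}
\lambda(\Delta)=\dim V-\dim V(\Delta)-\dim V(\Pi\setminus\Delta)=\dim V|_\Delta-\dim V(\Delta).
\end{equation}
The next lemma says that the matroid of the code $V$ is $3$-connected.

\begin{lemma}\label{l:conn}
If $2\le|\Delta|\le p-1$, then $\lambda(\Delta)\ge 2$.
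\end{lemma}

\begin{proof}
Suppose on the contrary that $\lambda(\Delta)\le 1$, and put $V'=V(\Delta)\oplus V(\Pi\setminus\Delta)$. Then $V=V'+\F u$ for some~$u$, so that $a_\alpha\in\psi(\alpha)u+V'$ with $\psi(\alpha)\in\F$. Consider the $d$-linear form
$$
L(v_1,\ldots,v_d)=\sum_{\omega\in\Delta}v_1(\omega)\cdots v_d(\omega)
$$
on~$V$. It clearly vanishes if one of the arguments lies in $V(\Pi\setminus\Delta)$. If one of them lies in $V(\Delta)$, then the sum can be extended to all of~$\Pi$, and it vanishes because $v_1\cdots v_d\in V_d$. Thus $L$ factors through $V/V'$.

Take distinct $\alpha,\beta\in\Pi\setminus\Delta$. Since $a_\beta^d=1$ on $\Delta$, the above implies that
$$
\sum_{\omega\in\Delta}\Bigl(\frac{a_\alpha(\omega)}{a_\beta(\omega)}\Bigr)^i=\psi(\alpha)^i\,\psi(\beta)^{d-i}\,L(u,\ldots,u),\qquad 0\le i\le d .
$$
For $i=0$ and $i=d$, the left-hand side equals $|\Delta|$, which is nonzero in~$\F$. Hence $\psi(\beta)\ne 0$, the element $\theta=\psi(\alpha)/\psi(\beta)$ belongs to~$C$, and the right-hand side equals $|\Delta|\,\theta^i$. Multiply by $\theta^{-i}$ and sum over $0\le i\le d-1$. We find that the number of points $\omega\in\Delta$ with $a_\alpha(\omega)/a_\beta(\omega)=\theta$ is congruent to $|\Delta|$ modulo~$p$. As $|\Delta|<p$, this means that $a_\alpha/a_\beta=\theta$ on the whole of~$\Delta$.

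On the other hand, by (A2) the function $a_\alpha/a_\beta$ takes each value in $C$ exactly $k$ times on $\Pi\setminus\{\alpha,\beta\}$. Therefore $|\Delta|\le k$. The same argument applies to $\Pi\setminus\Delta$. Thus $p+1\le 2k$, a contradiction.
\end{proof}

\section{Recovering the field}\label{s:field}

Put $U=V(\Omega)$; this is a subspace of $V$ of dimension~$k$. A function $t:\Omega\to\F$ is called a \emph{multiplier} if
$$
t\cdot U|_\Omega\subseteq V|_\Omega .
$$
The constant functions are always multipliers. For $A=A_0$, the codes $V|_\Omega$ and $U|_\Omega$ consist of the polynomials of degree at most $k$ and at most $k-1$, respectively, and so the identity mapping is a multiplier too.

\begin{theorem}\label{t:mult}
Let $d\ge 2$, and let $t$ be a nonconstant multiplier of an admissible coloring~$A$. Then a scalar multiple of $t$ is an isomorphism from $A$ to~$A_0$.
\end{theorem}

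\begin{proof}
By Lemma~\ref{l:prod}(i), a vector of $V$ is determined by its restriction to~$\Omega$. So there is a linear mapping $\tau:U\to V$ such that $\tau v=tv$ on~$\Omega$.

Let $x$ be a value of $t$, and let $\Delta=t^{-1}(x)$. Then $|\Delta|\le p-1$. The kernel of the mapping $\tau-x:U\to V$ lies in $V(\Delta)$, whereas its image lies in $V(\Pi\setminus\Delta)$. Since $\dim U=\dim V-1$, it follows that $\lambda(\Delta)\le 1$. By Lemma~\ref{l:conn}, we have $|\Delta|=1$. Thus $t$ is a bijection.\medskip

Put $U_0=V$ and $U_{m+1}=\{v\in U:\ \tau v\in U_m\}$. Then $\dim U_{m+1}\ge\dim U_m-1$, and hence $U_k$ contains a vector $u\ne 0$. For this vector, $u,\tau u,\ldots,\tau^{k-1}u\in U$. If $u$ had at most $k$ nonzero entries, then $F(\tau)u$ would be of weight one for a suitable polynomial $F$ of degree less than~$k$, which is impossible. Since $t$ is injective, it follows that $u,\tau u,\ldots,\tau^ku$ are linearly independent. Therefore,
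$$
V=\{F(\tau)u:\ \deg F\le k\},\qquad U=\{F(\tau)u:\ \deg F<k\}.
$$

Write $a_\alpha=F_\alpha(\tau)u$, $\alpha\in\Pi$. As $a_\infty\in U$, we have $\deg F_\infty<k$. For $\alpha\in\Omega$, we have $a_\alpha(\infty)=1$, so the polynomials $F_\alpha$ have degree $k$ and a common leading coefficient~$b$. On the set $\Omega$,
$$
F_\infty(t)\,u=\varepsilon\qquad\text{and}\qquad a_\infty^d-a_\alpha^d=1_\alpha .
$$
Multiply the second equality by $u^{-d}=F_\infty(t)^d$. Polynomials of degree less than $p$ that agree on $\F$ are equal, and so
\begin{equation}\label{e:poly}
F_\infty(x)^d-F_\alpha(x)^d=F_\infty(t(\alpha))^d\,\bigl(1-(x-t(\alpha))^{p-1}\bigr)
\end{equation}
in $\F[x]$. The coefficients of $x^{p-1}$ show that $F_\infty(t(\alpha))^d=b^d$ for all $\alpha\in\Omega$. Consequently, the polynomial $F_\infty$ is constant, and so is $u$ on~$\Omega$. Now \eqref{e:poly} gives $F_\alpha^d=b^d(x-t(\alpha))^{p-1}$, that is, $F_\alpha=b\,(x-t(\alpha))^k$. Thus for some constant~$c$,
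$$
A(\alpha,\beta)=c\,(t(\beta)-t(\alpha))^k,\qquad\alpha,\beta\in\Omega .
$$
Clearly, $c\in C$. Hence $c=y^k$ for some $y\in\F^\times$, and $yt$ is the required isomorphism.
\end{proof}

For $d\ge 3$, a nonconstant multiplier always exists. To construct it, choose a nonzero vector $f\in U$ whose zero set $Z$ is maximal with respect to inclusion. Then $\infty\in Z$, and $|Z|\le p-1$ by Lemma~\ref{l:prod}(i). The maximality implies that $V(\Pi\setminus Z)=\F f$, and so
\begin{equation}\label{e:hyper}
\dim V|_Z=k .
\end{equation}

\begin{lemma}\label{l:section}
Let $d\ge 3$. Then $|Z|=k$, $\,V_2(\Pi\setminus Z)=fV$, and $V_2(Z)=0$.
\end{lemma}

\begin{proof}
The code $fV$ is contained in $V_2(\Pi\setminus Z)$ and has dimension $k+1-\dim V(Z)$. Since $\dim V_2=2k+1$, formula~\eqref{e:dims} gives
\begin{equation}\label{e:upper1}
\dim V_2|_Z\le k+\dim V(Z).
\end{equation}
Put $N=V_{d-2}(Z)$. By \eqref{e:dims}, Lemma~\ref{l:prod}(i), and \eqref{e:hyper},
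\begin{equation}\label{e:upper2}
\dim V_{d-1}(Z)-\dim N=\dim V_2|_Z-\dim V|_Z\le\dim V(Z).
\end{equation}

We claim that $N=0$. Suppose not, and let $\Delta_1,\ldots,\Delta_s\subseteq Z$ be the sets given by Lemma~\ref{l:kneser} for $N$ and~$V$. Then $1_{\Delta_i}NV\subseteq NV\subseteq V_{d-1}$. By Lemma~\ref{l:prod}(iii), this implies that $1_{\Delta_i}N\subseteq V_{d-2}$, and hence $1_{\Delta_i}N\subseteq N$. In particular, $|\Delta_i|\ge 2$ and
$$
\sum_i\dim N|_{\Delta_i}=\dim N .
$$
Next, let $v\in V(Z)$. Then $vV_{d-3}\subseteq N$, whence $\supp v\subseteq\supp N$ and $1_{\Delta_i}vV_{d-3}\subseteq V_{d-2}$. Applying Lemma~\ref{l:prod}(iii) once more, we get $1_{\Delta_i}v\in V$. Therefore,
$$
\sum_i\dim V(\Delta_i)=\dim V(Z).
$$
Finally, $\dim V|_{\Delta_i}\ge\dim V(\Delta_i)+2$ by Lemma~\ref{l:conn} and formula~\eqref{e:lambda}. Now Lemma~\ref{l:kneser} yields
$$
\dim V_{d-1}(Z)\ge\dim NV\ge\dim N+\dim V(Z)+s,
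$$
contrary to~\eqref{e:upper2}. The claim is proved.\medskip

Since $V(Z)V_{d-3}\subseteq N=0$, we have $V(Z)=0$. Moreover, $N=0$ means that $\dim V_2|_Z=|Z|$. Thus $|Z|\le k$ by~\eqref{e:upper1}, and $|Z|=k$ by~\eqref{e:hyper}. Both $fV$ and $V_2(\Pi\setminus Z)$ now have dimension $k+1$, so they coincide. For $\alpha\notin Z$, the code $a_\alpha^{d-3}V\subseteq V_{d-2}$ restricts onto~$\F^Z$. By~\eqref{e:dims}, this shows that $V_2(Z)=0$.
\end{proof}

\begin{theorem}\label{t:adm}
For $d\ge 3$, every admissible coloring is isomorphic to~$A_0$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:section} and formula~\eqref{e:hyper}, there is a vector $g\in V$ that equals $1$ at $\infty$ and vanishes at the other points of~$Z$. Let $v\in U$. Then $gv\in V_2(\Pi\setminus Z)=fV$, and hence $gv=fv'$ for some $v'\in V$. In particular, $gw=fw'$, where $w=a_\infty$ and $w'\in V$. It follows that
$$
f\,(vw'-wv')=0 .
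$$
Thus the vector $vw'-wv'$ belongs to $V_2(Z)=0$. Since $w=\varepsilon$ on~$\Omega$, we obtain $v'=tv$ on~$\Omega$, where $t=\varepsilon w'|_\Omega$ does not depend on~$v$. So $t$ is a multiplier.

The equality $gw=fw'$ says that $g=tf$ on~$\Omega$. If $t$ were a constant~$x$, then $g-xf=1_\infty$ would be a vector of $V$ of weight one. Thus $t$ is nonconstant, and Theorem~\ref{t:mult} applies.
\end{proof}

\section{Proofs of Theorems \ref{t:main}--\ref{t:paley}}\label{s:proofs}

{\bf Proof of Theorem~\ref{t:main}.}
The coloring is admissible by Lemma~\ref{l:transfer}(i), and so is isomorphic to $A_0$ by Theorem~\ref{t:adm}.\qed\medskip

{\bf Proof of Theorem~\ref{t:kappa}.}
The inequality follows from Lemmas~\ref{l:transfer}(ii) and~\ref{l:kappa}. By the same lemmas, the equality holds if and only if $A_\varphi$ is admissible. In view of Lemma~\ref{l:model} and Theorem~\ref{t:adm}, this happens exactly when $A_\varphi$ is isomorphic to~$A_0$.\qed\medskip

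{\bf Proof of Theorem~\ref{t:graph}.}
A vertex-transitive graph $X$ of prime order $p$ has an automorphism of order~$p$. So we may assume that $X$ is a Cayley graph of the group $\F$ with a nonempty connection set $R\subseteq\F^\times$. Its eigenvalues are $\theta_x=\sum_{r\in R}\zeta^{xr}$, $x\in\F$, where $\zeta$ is a primitive $p$th root of unity. The nontrivial powers of $\zeta$ are linearly independent over the rationals. Hence for nonzero $x$ and~$y$, we have $\theta_x=\theta_y$ if and only if $xR=yR$; also $\theta_x\ne\theta_0$. It follows that the stabilizer of $R$ in $\F^\times$ has index~$d$. Thus the arc set of $X$ is the union of the relations $s_c$ over a set $C_0\subseteq C$.

Let $B$ and $P_c$ be the adjacency matrices of $X$ and~$s_c$. The matrix $B$ has $d$ eigenspaces orthogonal to the constants, and $P_c$ is scalar on each of them. Therefore there are numbers $b_c$ and polynomials $g_c$ of degree at most $d-1$ such that
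$$
P_c=g_c(B)+b_cE,\qquad c\in C .
$$

Now let a graph $X'$ have the same numbers of induced subgraphs on at most $6d-8$ vertices as~$X$. Then $X$ and $X'$ admit equally many homomorphisms from any graph with at most $6d-8$ vertices. Denote by $B'$ the adjacency matrix of~$X'$, and put $P'_c=g_c(B')+b_cE$. Consider a sum, over at most four points, of a product of at most six entries of the matrices $I$, $E$, $B'$, $P'_c$, and their complex conjugates. An entry of $(B')^m$ counts walks with $m-1$ inner vertices. So the sum is a linear combination of the numbers of homomorphisms to $X'$ from graphs with at most $4+6(d-2)=6d-8$ vertices. Consequently, it equals the corresponding sum for~$X$.

Apply this to the sums of the squared absolute values of the entries of the matrices
$$
P'_c\circ P'_c-P'_c,\qquad I-E+\sum_{c\in C}P'_c,\qquad (P'_c)^T-P'_{\varepsilon c},\qquad B'-\sum_{c\in C_0}P'_c,
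$$
where $\circ$ is the entrywise product. For $X$ all these matrices are zero, and hence they are zero for~$X'$. Thus the $P'_c$ are the adjacency matrices of the color classes of a coloring $A'$ satisfying (A1), and the arcs of $X'$ are the pairs with colors in~$C_0$. By (A1), the coloring of a quadruple is determined by six of its pairs. So each $4$-point number of $A'$ either vanishes for both $A'$ and~$A_0$, or is a sum of the above form. By Theorem~\ref{t:main}, there is an isomorphism from $A'$ to~$A_0$, and it takes $X'$ to~$X$.\qed\medskip

{\bf Proof of Theorem~\ref{t:paley}.}
Here $d=2$ and $C=\{\pm1\}$. The integral matrix $A$ associated with $X$ satisfies the equalities $A^T=\varepsilon A$, $AE=0$, and $AA^T=pI-E$. Hence it defines an admissible coloring of the vertex set~$\Omega$, and $V=V^\perp$ by Lemma~\ref{l:prod}(i).

The code $U$ is spanned by $a_\infty$ and the differences $a_\alpha-a_\beta$, $\alpha,\beta\in\Omega$. In fact, the differences suffice: for $\gamma\in\Omega$, the above equalities give
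$$
a_\infty=-\sum_{\alpha\in\Omega}A(\gamma,\alpha)\,a_\alpha,
$$
and the coefficients sum up to zero. Furthermore,
$$
2(a_\alpha-a_\gamma)(a_\beta-a_\gamma)=(a_\alpha-a_\gamma)^2+(a_\beta-a_\gamma)^2-(a_\alpha-a_\beta)^2 .
$$
Thus the row space of $D(X)$ over $\F$ equals $UU|_\Omega$. The codes $U|_\Omega$ and $V|_\Omega$ are orthogonal and have dimensions $k$ and $k+1$, which sum up to~$p$. So each of them is the dual of the other. It follows that a function $t:\Omega\to\F$ is orthogonal to $UU|_\Omega$ if and only if $t\cdot U|_\Omega\subseteq V|_\Omega$. In other words, the null space of $D(X)$ consists exactly of the multipliers.

This space contains the constants. If $X$ is not isomorphic to the Paley graph or tournament, then it contains nothing else by Theorem~\ref{t:mult}, and the rank equals $p-1$. For the Paley graph or tournament, $UU|_\Omega$ consists of the polynomials of degree at most $2k-2=p-3$, and the rank equals $p-2$.\qed

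\end{document}
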